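# A half-row proof of the detailed balance criterion for discrete KdV- and Toda-type systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Croydon and Sasada proved that an i.i.d. or alternating product measure is invariant for a lattice system of KdV or Toda type if and only if a local detailed balance condition holds. Their proof passes through a weaker criterion and the construction of a stationary random solution on the whole plane. We give a direct proof from one deterministic lemma. The idea is to sample the *output* of a time step and compute the input from it, along half of one row. This gives invariance and the law of the carrier at once. The argument treats both types of model together and applies to arbitrary site-dependent bijections.

## 1. The theorem

A *solution* is an array $(x_n^t,u_n^t)_{n,t\in\mathbb Z}$ that satisfies

$$
F_n^t(x_n^t,u_{n-1}^t)=(x_n^{t+1},u_n^t) \tag{1}
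$$

at every *cell* $(n,t)\in\mathbb Z^2$. Each variable takes values in a Polish space, and each $F_n^t$ is a Borel bijection between the corresponding product spaces. We picture a cell as taking inputs from below and from the left, and sending outputs up and to the right. The variables $u_n^t$ are the *carrier*.

Let $\mathcal X^*$ be the set of sequences $x$ for which exactly one solution has $x^0=x$. For $x\in\mathcal X^*$, that solution defines

$$
U_n(x)=u_n^0,\qquad T(x)=x^1 .
$$

Croydon and Sasada [1] consider two models.

* **Type I.** Every $F_n^t$ is the same involution $F$ of $\mathcal X_0\times\mathcal U_0$. The dynamics is $\mathcal T=T$.
* **Type II.** There is a bijection $F_*:\mathcal X_0\times\mathcal U_0\to\tilde{\mathcal X}_0\times\tilde{\mathcal U}_0$ with $F_n^t=F_*$ for $n+t$ even and $F_n^t=F_*^{-1}$ for $n+t$ odd. The dynamics is $\mathcal T=\theta T$, where $(\theta y)_n=y_{n+1}$.

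All measures below are probability measures, and maps act on them by push-forward. The following is the main theorem of [1].

**Theorem 1** ([1, Theorem 1.1]).

**(a)** *In a type I model, let $P=\mu^{\mathbb Z}$ and assume $P(\mathcal X^*)=1$. Then $\mathcal TP=P$ if and only if*
$$F(\mu\times\nu)=\mu\times\nu$$
*for some $\nu$. Any such $\nu$ is the law of $U_n$ under $P$, for every $n$.*

**(b)** *In a type II model, let $P=(\mu\times\tilde\mu)^{\mathbb Z}$, with $\mu$ at the even sites, and assume $P(\mathcal X^*)=1$. Then $\mathcal TP=P$ if and only if*
$$F_*(\mu\times\nu)=\tilde\mu\times\tilde\nu$$
*for some $\nu,\tilde\nu$. Any such $\nu,\tilde\nu$ are the laws of $U_{2n-1},U_{2n}$ under $P$, for every $n$.*

### Previous results

To my knowledge, the only existing proof of the full theorem is the one in [1, Section 2]. It has three stages.

1. One-sided dependence and shift properties of the solution are established (Lemmas 2.3 and 2.4, Corollary 2.5).
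2. These and an independence lemma (Lemma 2.7) give a weaker criterion, in which $\nu$ is *assumed* to be the law of the carrier (Theorem 2.1).
3. That assumption is removed by constructing a random solution with Burke's property (Proposition 2.9). The solution is built on a quadrant, proved stationary in space and in time, and extended to the plane by the Daniell–Kolmogorov theorem.

The criterion is restated in the survey [2], and a version for box-ball systems appeared earlier in [3]. Related sufficient conditions for invariance use additional hypotheses. Keane and O'Connell [4, Theorem 4.1] assume that the carrier chain is reversible and that its backward iterations converge. Kanazawa and Nakabayashi [5] treat two-letter Mealy automata whose carrier is reset by a block of empty sites.

### What is new

We replace stage 3 and the sufficiency half of stage 2 by a single induction along a half-row. The proof uses no stationarity, so it gives a more general statement with no extra work.

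Write $F_n=F_n^0$. Let $\mathcal Y^*$ be the set of sequences $y$ for which exactly one solution has $x^1=y$, and let $V_n(y)$ be the entry $u_n^0$ of that solution.

**Theorem 2.** *Let the $F_n^t$ be arbitrary Borel bijections. Let $P=\prod_n p_n$ and $Q=\prod_n q_n$ be product measures with $P(\mathcal X^*)=Q(\mathcal Y^*)=1$. Then $TP=Q$ if and only if there are measures $(\nu_n)_{n\in\mathbb Z}$ such that*

$$
F_n(p_n\times\nu_{n-1})=q_n\times\nu_n\qquad\text{for all }n. \tag{2}
$$

*For any such sequence, $\nu_n$ is the law of $U_n$ under $P$.*

In the setting of Theorem 1 the hypothesis on $Q$ is automatic, as we check in Section 4.

**Measurability.** The statements presuppose that the solution depends measurably on the data, which is implicit in [1]. It follows from the Lusin–Souslin theorem: a Borel bijection between Borel subsets of Polish spaces has a Borel inverse [7, Corollary 15.2]. Indeed, take a Borel set $B\subseteq\mathcal X^*$ with $P(B)=1$. The solutions with $x^0\in B$ form a Borel set that projects bijectively onto $B$, so $U$ and $T$ are Borel on $B$. The same applies to $V$ and $Q$. The maps $(F_n^t)^{-1}$ are Borel by the same theorem.

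## 2. The half-row lemma

The equation for the cell $(n,0)$, with $y$ in place of $x^1$, is

$$
F_n(x_n,u_{n-1})=(y_n,u_n). \tag{3}
$$

**Lemma.** *Let $x\in\mathcal X^*$, $y\in\mathcal Y^*$ and $m\in\mathbb Z$.*

*(i) If $(u_n)_{n\le m}$ satisfies (3) for all $n\le m$, then $U_m(x)=u_m$, and $T(x)_n=y_n$ for all $n\le m$.*

*(ii) If $(u_n)_{n\ge m}$ satisfies (3) for all $n>m$, then $V_m(y)=u_m$.*

*Proof.* (i) Assign values to the inputs and outputs of three groups of cells:

| Cells | Values taken from |
|---|---|
| $t>0,\ n\le m$ | the solution with $x^1=y$ |
| $t=0,\ n\le m$ | the given half-row (3) |
| $t<0$, all $n$ | the solution with $x^0=x$ |

The groups share only the variables $x_n^1=y_n$ and $x_n^0=x_n$ for $n\le m$, on which they agree.

The remaining cells form the quadrant $n>m$, $t\ge0$. Its only variables assigned so far are the inputs along its bottom and left sides. Fill it in using (1), by induction on $n+t$. The result is a solution with $x^0=x$ that contains the given half-row. Since $x\in\mathcal X^*$, it is the solution that defines $U(x)$ and $T(x)$.

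(ii) Rotate the construction by a half turn. Use the solution with $x^1=y$ on all cells with $t>0$. For $n>m$, use the given half-row at $t=0$ and the solution with $x^0=x$ at $t<0$. Fill in the quadrant $n\le m$, $t\le0$ from its top and right sides using the inverse maps. The result is a solution with $x^1=y$ and $u_m^0=u_m$. ∎

## 3. Proof of Theorem 2

**Sufficiency and the law of the carrier.** Assume (2) and fix $m$. Sample, all independently,

$$
y\sim Q,\qquad u_m\sim\nu_m,\qquad x_n\sim p_n\quad(n>m).
$$

Define the rest of $x$ by running the carrier from right to left:

$$
(x_n,u_{n-1})=F_n^{-1}(y_n,u_n),\qquad n=m,\ m-1,\ m-2,\dots
$$

For each $k\le m$, we claim that

$$
(\dots,y_{k-1},y_k,\;u_k,\;x_{k+1},x_{k+2},\dots)\ \sim\ \prod_{n\le k}q_n\times\nu_k\times\prod_{n>k}p_n. \tag{4}
$$

For $k=m$ this is how the variables were sampled. Passing from $k$ to $k-1$ applies $F_k^{-1}$ to the pair $(y_k,u_k)$ and leaves the other entries alone. By (2), this turns the factor $q_k\times\nu_k$ into the law $p_k\times\nu_{k-1}$ for $(x_k,u_{k-1})$. So (4) follows by induction.

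Any finite set of coordinates of $x$ appears in (4) for some $k$, so $x\sim P$. Hence $x\in\mathcal X^*$ and $y\in\mathcal Y^*$ almost surely, and part (i) of the lemma gives

$$
U_m(x)=u_m,\qquad T(x)_n=y_n\quad(n\le m).
$$

Thus $U_m$ has law $\nu_m$ under $P$, and $TP$ and $Q$ have the same marginal on the coordinates $n\le m$. Since $m$ was arbitrary, $TP=Q$.

**Necessity.** Assume $TP=Q$. Let $x\sim P$, $u=U(x)$ and $y=T(x)\sim Q$, and let $\nu_n$ be the law of $u_n$.

Fix $n$. Obtain $x'$ from $x$, and $y'$ from $y$, by resampling the $n$th coordinate independently. Since $P$ and $Q$ are product measures, $x'\sim P$ is independent of $x_n$, and $y'\sim Q$ is independent of $y_n$. In particular, $x,x'\in\mathcal X^*$ and $y,y'\in\mathcal Y^*$ almost surely.

The triple $(x',u,y)$ satisfies (3) at all sites to the left of $n$, and $(x,u,y')$ satisfies it at all sites to the right of $n$. The two parts of the lemma therefore give, almost surely,

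$$
u_{n-1}=U_{n-1}(x'),\qquad u_n=V_n(y').
$$

So $(x_n,u_{n-1})\sim p_n\times\nu_{n-1}$ and $(y_n,u_n)\sim q_n\times\nu_n$. As $F_n$ maps the first pair to the second, (2) holds. ∎

## 4. Proof of Theorem 1

**(a)** Take $p_n=q_n=\mu$. The equations (1) are invariant under $t\mapsto t+1$, so $\mathcal Y^*=\mathcal X^*$ and Theorem 2 applies.

If $F(\mu\times\nu)=\mu\times\nu$, then $\nu_n\equiv\nu$ solves (2). Hence $\mathcal TP=P$ and every $U_n$ has law $\nu$.

Conversely, if $\mathcal TP=P$, then (2) has a solution $(\nu_n)$, which is unique by the last assertion of Theorem 2. The shifted sequence $(\nu_{n+1})$ also solves (2). So $\nu_n$ is a constant $\nu$, and $F(\mu\times\nu)=\mu\times\nu$.

**(b)** Take $(p_n,q_n)=(\mu,\tilde\mu)$ for even $n$ and $(p_n,q_n)=(\tilde\mu,\mu)$ for odd $n$. Then $\theta Q=P$, so $\mathcal TP=P$ is equivalent to $TP=Q$. The equations (1) are invariant under $(n,t)\mapsto(n+1,t+1)$, so $\mathcal Y^*=\theta^{-1}\mathcal X^*$ and $Q(\mathcal Y^*)=1$. Theorem 2 applies, and (2) reads

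$$
F_*(\mu\times\nu_{n-1})=\tilde\mu\times\nu_n\quad(n\text{ even}),\qquad
F_*^{-1}(\tilde\mu\times\nu_{n-1})=\mu\times\nu_n\quad(n\text{ odd}).
$$

If $F_*(\mu\times\nu)=\tilde\mu\times\tilde\nu$, these equations are solved by $\nu_{2n-1}=\nu$ and $\nu_{2n}=\tilde\nu$. This gives invariance and the laws of $U_{2n-1}$ and $U_{2n}$.

Conversely, if $\mathcal TP=P$, the equation for $n=0$ is the required identity, with $\nu=\nu_{-1}$ and $\tilde\nu=\nu_0$. ∎

## 5. Comparison and credit

No result of [1] is used above, but two of its ideas are. The pasting in our lemma adapts the proof of [1, Lemma 2.3]. Our necessity argument is a shortened form of the one in [1, Theorem 2.1], which also derives the two independence statements from one-sided dependence. The induction (4) is the one-row case of the corner-flipping argument familiar from stationary last passage percolation [6]. Running a carrier from right to left is the standard way to invert the box-ball system; see [3].

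The simplification lies in the sufficiency direction. The difficulty there is that the true carrier arrives from $-\infty$, so a forward recursion has no starting point at which one could prescribe the law $\nu$. This is why [1] first assumes that the carrier has the right law and then constructs a random solution on the plane to justify the assumption.

The inverse recursion does have a starting point, namely any site $m$. It produces only a half-row, but the lemma shows that this is enough. Lemma 2.3 of [1] compares the solutions of two initial value problems. Ours recognizes a half-row constructed by hand as part of the true solution, using only that its lower and upper sequences lie in $\mathcal X^*$ and $\mathcal Y^*$. Their laws guarantee this almost surely.

As a result, the pasting argument already needed for necessity also serves for sufficiency. The intermediate criterion, the shift lemma for laws on the lattice, the two-dimensional Burke property and the extension from quadrants to the plane are all removed from the proof.
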